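# A short ergodic proof of rigidity for thermostats with $C^{1,1}$ weak foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paternain proved that an Anosov thermostat on a surface has $C^{1,1}$ weak foliations exactly when, after a conformal change, it is a constant magnetic flow in constant curvature. His proof rests on Ghys's smooth classification of Anosov flows with $C^{1,1}$ weak foliations. We give a direct proof that needs no smooth classification, no transverse projective structure and no invariance theorem for Godbillon–Vey numbers. The external field has a potential because two nonnegative integrals add up to zero. The Cauchy–Schwarz inequality then finishes the proof.

## 1. Introduction

Let $(M,g)$ be a closed connected oriented Riemannian surface, with unit circle bundle $SM$. Let $i$ denote rotation by $\pi/2$. Fix a function $f$ and a vector field $\mathbf e$ on $M$, and let $\Omega$ be $f$ times the area form. All these data are $C^\infty$. The *thermostat* is the flow $\phi_t$ on $SM$ defined by
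$$
\frac{D\dot x}{dt}=\lambda(x,\dot x)\,i\dot x,\qquad \lambda(x,v)=f(x)+g(\mathbf e(x),iv).
$$
Let $F$ be its generator. If the flow is Anosov, with splitting $\mathbb RF\oplus E^s\oplus E^u$, its weak foliations are tangent to $\mathbb RF\oplus E^s$ and $\mathbb RF\oplus E^u$. As in [P07], the regularity of a weak foliation is that of its tangent plane field. Thus $C^{1,1}$ means that this plane field has Lipschitz first derivatives.

**Theorem** (Paternain [P07, Theorem A]). *An Anosov thermostat has weak stable and unstable foliations of class $C^{1,1}$ if and only if $\mathbf e=-\nabla U$ for a smooth function $U$, the metric $g_1=e^{-2U}g$ has constant curvature, and $e^{-U}\Omega$ is a constant multiple of the area form of $g_1$.*

### Previous work

For geodesic flows this rigidity goes back to Ghys [G87] and Hurder–Katok [HK]. Foulon and Hasselblatt [FH] developed a related approach to rigidity for contact flows. Thermostats, however, need not be contact or even preserve a volume.

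The only proof of the Theorem that I know is the one in [P07]. It invokes Ghys's classification [G93, Théorème 4.6] to make the flow smoothly orbit equivalent to a quasi-Fuchsian flow [G92]. Invariance of the Godbillon–Vey number, in the low-regularity form of [HK], then shows that this number is $4\pi^2\chi(M)$ for both foliations. That value is compared with a thermostat version of Mitsumatsu's integral formula [Mi]. Later work on smooth weak foliations of thermostats [MP, CP] also appeals to Ghys's classification.

### What is new

The proof below does not use [G87], [G92], [G93] or [HK], and it does not reprove their results. It has three steps.

1. Let $\theta$ be the 1-form dual to $\mathbf e$. The two foliations split $d\theta$ into a sum $\omega_s+\omega_u$ of bounded exact 2-forms (§3).
2. Averaging along the flow shows that $\int\theta\wedge\omega_s$ and $\int\theta\wedge\omega_u$ are nonnegative. Their sum is $\int\theta\wedge d\theta=0$, and equality forces $\mathbf e$ to have a potential (§4). This is the main new idea.
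3. For magnetic flows, Stokes' theorem and Cauchy–Schwarz give constant field and constant curvature (§5).

The argument uses both foliations and the fact that $\lambda$ is affine in $v$. We do not treat the companion Theorems B and C of [P07].

Some ingredients are known, and we derive them again. Lemma 1 is due to Dairbekov and Paternain [DP]. Identity (7) is a form of the Mitsumatsu–Paternain formula. The inequality $\mu(p)\ge0$ in §4 is Ruelle's positivity of entropy production [R]. Pairings between SRB measures and 1-forms are studied in [CP]. Section 5 is in the spirit of [K] and [FH], and uses a standard primitive for magnetic flows (compare [P06]).

### Results quoted

We use three classical facts about smooth Anosov flows. None of them involves the regularity of the foliations.

**(A)** [G84] Up to finite covers, an Anosov flow on a circle bundle over a closed surface is *topologically* orbit equivalent to the geodesic flow of a closed hyperbolic surface. In particular it is transitive, and its closed orbits are dense.

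**(B)** [BR] A transitive Anosov flow has an invariant probability measure $\mu$, the SRB measure, such that for every continuous function $w$,
$$
\frac1T\int_0^T w\circ\phi_t\,dt\longrightarrow\mu(w)\quad\text{Lebesgue almost everywhere as }T\to\infty.
$$

**(C)** [LS, LMM] If a transitive Anosov flow preserves a nonzero finite absolutely continuous measure, then that measure has a smooth positive density.

Fact (A), which [P07] also uses, is needed only for transitivity and for Lemma 1.

## 2. Preliminaries

Let $X,H,V$ be the geodesic, horizontal and vertical vector fields on $SM$, with $[V,X]=H$. The dual coframe $\alpha,\beta,\psi$ satisfies
$$
d\alpha=\psi\wedge\beta,\qquad d\beta=-\psi\wedge\alpha,\qquad d\psi=-K\,\alpha\wedge\beta,\tag{1}
$$
where $K$ is the curvature. The fields $X,H,V$ preserve $\Theta=\alpha\wedge\beta\wedge\psi$. Integrals without limits are over $SM$, oriented by $\Theta$. We write $\iota$ for contraction, and identify functions and forms on $M$ with their pullbacks to $SM$.

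Put $\theta=g(\mathbf e,\cdot)$ and $p(x,v)=g(\mathbf e(x),v)$. Then $V^2p=-p$, and
$$
\lambda=f+Vp,\qquad F=X+\lambda V,\qquad \theta(F)=p,\qquad L_F\Theta=(V\lambda)\Theta=-p\,\Theta.\tag{2}
$$

A Lipschitz form has a bounded measurable exterior derivative and obeys the Leibniz rule. For Lipschitz 1-forms, Stokes' theorem reads $\int\xi\wedge d\zeta=\int\zeta\wedge d\xi$. Identities between measurable forms are meant almost everywhere.

Since $E^s$ is contracted in forward time and $E^u$ in backward time, we have the following observation.

**(O)** If a continuous, possibly complex, 1-form $\nu$ satisfies $\nu(F)=0$ and $|\nu(d\phi_tZ)|=|\nu(Z)|$ for all $t$ and all vectors $Z$, then $\nu=0$.

**Conformal change.** Suppose $\mathbf e=-\nabla U$, so that $\lambda=f-HU$. Identify $SM$ with the unit bundle of $g_1=e^{-2U}g$ by rescaling vectors. By (1), the coframe of $g_1$ is
$$
e^{-U}\alpha,\qquad e^{-U}\beta,\qquad \psi+(HU)\alpha-(XU)\beta.
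$$
On $e^UF$ these forms take the values $1$, $0$ and $f_1:=e^Uf$. Hence $e^UF$ generates the thermostat with data $(g_1,f_1,0)$. Also, $e^{-U}\Omega$ is $f_1$ times the area form of $g_1$. A smooth time change preserves the Anosov property and the weak bundles. So, *once $\mathbf e$ has a potential, we may assume $\mathbf e=0$.*

**Lemma 1.** *A $C^1$ weak bundle $E$ of an Anosov thermostat is everywhere transverse to $V$.*

*Proof.* Let $\Lambda$ be the closed set where $V\in E$. Locally $E=\ker\nu$ for a $C^1$ form $\nu$, and $L_F\nu$ is a multiple of $\nu$. On $\Lambda=\{\nu(V)=0\}$ we therefore have
$$
F(\nu(V))=\nu([F,V])=-\nu(H)\ne0.
$$
So $\Lambda$ is a closed $C^1$ surface transverse to $F$. Coorient it by $F$. Every closed orbit then has nonnegative intersection number with $\Lambda$.

By (A), some iterate of any closed orbit is freely homotopic to a closed orbit run backwards. Indeed, for a geodesic flow one rotates the velocity through $\pi$, and the property passes to finite covers and quotients. Hence all these intersection numbers vanish, and no closed orbit meets $\Lambda$. Closed orbits are dense and $\Lambda$ is transverse to the flow, so $\Lambda$ is empty. ∎

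**Plane fields containing $F$.** For a real or complex $C^1$ function $r$ on $SM$, put
$$
\tau=\psi-\lambda\alpha-r\beta,\qquad h=r+p,\qquad \eta=h\,\alpha-(f+Vh)\,\beta.
$$
Then $\tau(F)=0$, $\tau(V)=1$ and $\eta(F)=h$. By (1),
$$
d\tau=-K\alpha\wedge\beta-d\lambda\wedge\alpha-\lambda\,\psi\wedge\beta-dr\wedge\beta+r\,\psi\wedge\alpha.
$$
Contracting with $V$ gives $\iota_Vd\tau=\eta$. Evaluating also on the basis $F,\ H+rV$ of $\ker\tau$, we obtain
$$
d\tau=\tau\wedge\eta-R\,\alpha\wedge\beta,\qquad R=Fr+r^2+pr+K+\lambda^2-H\lambda.\tag{3}
$$
In particular,
$$
L_F\tau=-h\tau-R\beta.\tag{4}
$$

## 3. Splitting $d\theta$

In §§3–5 we assume that both weak bundles are $C^{1,1}$. By Lemma 1, for $j=s,u$ there is a $C^{1,1}$ function $r_j$ whose form $\tau_j$ has kernel $\mathbb RF\oplus E^j$. The corresponding form $\eta_j$ is Lipschitz.

Since $\ker\tau_j$ is invariant, (4) forces $R=0$. Thus $d\tau_j=\tau_j\wedge\eta_j$. Contracting this identity with $F$, and differentiating it, gives
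$$
L_F\tau_j=-h_j\tau_j,\qquad \tau_j\wedge d\eta_j=0.\tag{5}
$$

The function $\delta=h_u-h_s=r_u-r_s$ never vanishes. We have $\tau_s-\tau_u=\delta\beta$, and so $\tau_s\wedge\tau_u=\delta\,\iota_F\Theta$. Applying $L_F$ yields
$$
F\delta=(p-h_s-h_u)\,\delta.\tag{6}
$$

Next we compute $\int\eta_j\wedge d\eta_j$, dropping the index. By (1),
$$
\iota_Vd\eta=(f+2Vh)\,\alpha+(h-V^2h)\,\beta.
$$
Since $\eta(V)=0$,
$$
-\eta\wedge d\eta=\eta\wedge\iota_Vd\eta\wedge\psi=\big[h(h-V^2h)+(f+Vh)(f+2Vh)\big]\Theta.
$$
Integrating by parts along the fibres, on which $f$ is constant, gives
$$
\int\eta_j\wedge d\eta_j=-\int\big(h_j^2+f^2+3(Vh_j)^2\big)\,\Theta<0.\tag{7}
$$
The inequality is strict because $h_j\not\equiv0$, by (5) and (O).

By (6), the Lipschitz form $\eta_s+\eta_u+d\log|\delta|-\theta$ vanishes on $F$. It therefore equals $b_s\tau_s+b_u\tau_u$ for some Lipschitz functions $b_s,b_u$. Define
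$$
\gamma_j=\eta_j-b_j\tau_j,\qquad \omega_j=d\gamma_j.
$$
The 2-forms $\omega_j$ are bounded and measurable. This is what we need from the $C^{1,1}$ hypothesis. They satisfy
$$
\omega_s+\omega_u=d\theta,\qquad \tau_j\wedge\omega_j=0,\qquad \int\eta_j\wedge\omega_j=\int\eta_j\wedge d\eta_j<0.\tag{8}
$$
The first identity holds by construction. The second follows from $\tau_j\wedge d\eta_j=\tau_j\wedge d\tau_j=0$. The third follows from Stokes' theorem and (5).

Finally, write $d\theta=k\,\alpha\wedge\beta$, where $k$ is a function on $M$. Then $\tau_j\wedge d\theta=k\Theta$ and $\iota_Fd\theta=k\beta$. Hence
$$
\tau_u\wedge\omega_s=\tau_s\wedge\omega_u=k\,\Theta,\qquad \iota_Fd\theta=\frac k\delta\,(\tau_s-\tau_u).\tag{9}
$$

## 4. The external field has a potential

**Proposition 2.** *For $j=s,u$ we have $\int\theta\wedge\omega_j\ge0$, and equality implies $d\theta=0$.*

*Proof.* We treat $j=s$ first. Let $\mu$ be the measure in (B). For a Lipschitz 1-form $\zeta$, put
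$$
I_\zeta(t)=\int\phi_t^*\zeta\wedge\omega_s.
$$

*Step 1: two formulas for $I_\zeta$.* Since $\omega_s$ is exact, Cartan's formula and Stokes' theorem give
$$
I_\zeta(T)-I_\zeta(0)=\int_0^T\Big(\int\phi_t^*(\iota_Fd\zeta)\wedge\omega_s\Big)\,dt.\tag{10}
$$
This is immediate for smooth $\zeta$. For Lipschitz $\zeta$, use smooth forms $\zeta_n\to\zeta$ uniformly, with $d\zeta_n\to d\zeta$ boundedly almost everywhere.

Because $\tau_s\wedge\omega_s=0$, the product $\phi_t^*\zeta\wedge\omega_s$ depends only on the restriction of $\phi_t^*\zeta$ to $\ker\tau_s=\mathbb RF\oplus E^s$. Let $\alpha_0$ be the continuous 1-form that equals $1$ on $F$ and vanishes on $E^s\oplus E^u$. As $E^s$ is contracted, there is $\varepsilon>0$ such that, uniformly for $t\ge0$,
$$
\phi_t^*\zeta=(\zeta(F)\circ\phi_t)\,\alpha_0+O(e^{-\varepsilon t})\quad\text{on }\mathbb RF\oplus E^s.
$$
Since $\omega_s$ is bounded, (B) and dominated convergence give
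$$
\lim_{T\to\infty}\frac1T\int_0^TI_\zeta(t)\,dt=c\,\mu(\zeta(F)),\qquad\text{where } c=\int\alpha_0\wedge\omega_s.\tag{11}
$$

*Step 2: $c>0$.* Take $\zeta=\eta_s$. By (5), $\iota_Fd\eta_s$ is a multiple of $\tau_s$, and so are its pullbacks by the flow. Hence $I_{\eta_s}$ is constant, by (10). Now (11) and (8) give
$$
c\,\mu(h_s)=\int\eta_s\wedge\omega_s<0.
$$
The form $\tau_s$ is nowhere zero on $E^u$, so $\phi_T^*\tau_s=\exp\big(-\int_0^Th_s\circ\phi_t\,dt\big)\tau_s$ grows exponentially. Thus $\mu(h_s)<0$, and $c>0$.

*Step 3: $\mu(p)\ge0$.* Let $S_T=\int_0^Tp\circ\phi_t\,dt$. By (2),
$$
\int\Theta=\int\phi_T^*\Theta=\int e^{-S_T}\,\Theta\ge\int(1-S_T)\,\Theta.
$$
So $\int S_T\,\Theta\ge0$. Divide by $T$ and apply (B).

*Step 4: take $\zeta=\theta$.* Define a function $a$ by
$$
a\,\tau_u=\int_0^\infty\phi_t^*\Big(\frac k\delta\,\tau_u\Big)\,dt.
$$
The integrand is a multiple of $\tau_u$. It decays exponentially, because $\tau_u$ vanishes on $\mathbb RF\oplus E^u$. So $a$ is continuous and is $C^1$ along orbits, with $L_F(a\tau_u)=-(k/\delta)\tau_u$. By (5), this says
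$$
Fa=h_ua-k/\delta.\tag{12}
$$
By (9) and (10), $I_\theta(T)$ converges to $I_\theta(0)-\int ak\,\Theta$ as $T\to\infty$. By (11), this limit is $c\,\mu(p)$.

To find the sign of $\int ak\,\Theta$, use (2), (6) and (12):
$$
L_F(\delta a^2\,\Theta)=\big[-(h_s+h_u)\delta a^2+2\delta a\,Fa\big]\Theta=(\delta^2a^2-2ak)\,\Theta.
$$
The left side has integral zero, since $\int\phi_t^*(\delta a^2\Theta)$ does not depend on $t$. Therefore
$$
\int\theta\wedge\omega_s=c\,\mu(p)+\frac12\int\delta^2a^2\,\Theta.
$$
Both terms are nonnegative. If their sum vanishes, then $a=0$, and (12) gives $k=0$.

*The case $j=u$.* Replace $F$ by $-F$ and exchange the indices $s$ and $u$, keeping $\Theta$ and $\theta$. The values $p=\theta(F)$ and $h_j=\eta_j(F)$ change sign, while $\delta$ and $k$ are unchanged. The identity $L_F\Theta=-p\Theta$ and the relations (5), (6), (8), (9) keep their form. Steps 1–4 used only these relations, the Anosov property and (B). So they apply to the reversed flow, with its own SRB measure. ∎

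**Corollary 3.** *There is a smooth nowhere vanishing function $m$ on $M$ such that*
$$
\omega_s=m\,\iota_F\Theta,\qquad \theta=d\log|m|.
$$
*In particular, $\mathbf e=-\nabla U$ with $U=-\log|m|$.*

*Proof.* The form $\theta$ is pulled back from a surface, so
$$
\int\theta\wedge\omega_s+\int\theta\wedge\omega_u=\int\theta\wedge d\theta=0.
$$
By Proposition 2, $d\theta=0$. Then (8) and (9) give $\tau_s\wedge\omega_s=\tau_u\wedge\omega_s=0$. Since $\ker\tau_s\cap\ker\tau_u=\mathbb RF$, this means $\omega_s=m\,\iota_F\Theta$ for some $m\in L^\infty(SM)$. By (8), $m$ is not the zero function.

For every smooth $w$ we have $\int(Fw)\,m\Theta=\int dw\wedge\omega_s=0$. So $m\Theta$ is an invariant signed measure. Its positive and negative parts are invariant too, and (C) shows that $m$ is smooth and nowhere zero.

Invariance now reads $Fm=pm$. Thus the closed form $\theta-d\log|m|$ vanishes on $F$. It is invariant by Cartan's formula, and hence zero by (O). Evaluating it on $V$ gives $Vm=0$, so $m$ is a function on $M$. ∎

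## 5. The magnetic case

By Corollary 3 and the conformal change of §2, we may now assume $\mathbf e=0$. We must show that $f$ and $K$ are constant.

Apply §§3–4 to this flow. Corollary 3 gives $d\gamma_s=m\,\iota_F\Theta$ with $m$ *constant*. Write $h=h_s=r_s$, and let $\langle w\rangle$ denote the mean of $w$ with respect to $\Theta$. The equation $R=0$ reads
$$
Fh+h^2+K+f^2-Hf=0.\tag{13}
$$
Both $F$ and $H$ now preserve $\Theta$, so taking means gives
$$
\kappa:=-\langle K\rangle=\langle h^2\rangle+\langle f^2\rangle>0.\tag{14}
$$
Since $\eta_s\wedge\omega_s=mh\,\Theta$, formulas (7) and (8) give
$$
-m\langle h\rangle\ge\kappa.\tag{15}
$$

The function $f+\langle f\rangle K/\kappa$ has mean zero on $M$. So there is a 1-form $\sigma$ on $M$ with $d\sigma=(f+\langle f\rangle K/\kappa)\,\alpha\wedge\beta$. Put
$$
\xi=-\alpha+\frac{\langle f\rangle}{\kappa}\,\psi+\sigma.
$$
By (1), $d\xi=\beta\wedge\psi+f\,\alpha\wedge\beta=\iota_F\Theta$. Also $\gamma_s(F)=h$, and $\sigma(F)$ has mean zero because it is odd in $v$. Stokes' identity $\int\gamma_s\wedge d\xi=\int\xi\wedge d\gamma_s$ therefore becomes
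$$
\langle h\rangle=m\,\langle\xi(F)\rangle=-m\Big(1-\frac{\langle f\rangle^2}{\kappa}\Big).
$$
The bracket is nonnegative by (14). Multiplying by $\langle h\rangle$ and using (15), we get $\langle h\rangle^2\ge\kappa-\langle f\rangle^2$, that is,
$$
\langle h\rangle^2+\langle f\rangle^2\ \ge\ \langle h^2\rangle+\langle f^2\rangle.
$$
By the equality case of Cauchy–Schwarz, $h$ and $f$ are constant. Then (13) shows that $K=-h^2-f^2$ is constant. This proves the "only if" part of the Theorem.

## 6. The converse

Suppose that the flow is Anosov and that the conditions of the Theorem hold. By §2 we may assume that $\mathbf e=0$ and that $K$ and $f$ are constant.

Let $r\in\mathbb C$ be a root of $r^2=-K-f^2$. Then $R=0$ in (3). By (4), the smooth nonzero form $\tau=\psi-f\alpha-r\beta$ satisfies
$$
\phi_t^*\tau=e^{-rt}\,\tau.
$$
By (O), $r$ has nonzero real part. So the two roots are real and of opposite signs.

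Take the negative root and a vector $Z\in E^s$. Then $\tau(Z)=e^{rt}\tau(d\phi_tZ)\to0$ as $t\to\infty$, so $\ker\tau=\mathbb RF\oplus E^s$. In the same way, the positive root gives $\ker\tau=\mathbb RF\oplus E^u$. Both weak bundles are therefore $C^\infty$. This completes the proof of the Theorem. ∎

## References

[BR] R. Bowen and D. Ruelle, *The ergodic theory of Axiom A flows*, Invent. Math. 29 (1975), 181–202.

[CP] M. Cekić and G. P. Paternain, *Resonant forms at zero for dissipative Anosov flows*, arXiv:2211.06255.

[DP] N. S. Dairbekov and G. P. Paternain, *Entropy production in Gaussian thermostats*, Comm. Math. Phys. 269 (2007), 533–543.

[FH] P. Foulon and B. Hasselblatt, *Godbillon–Vey invariants for maximal isotropic $C^2$ foliations*, Adv. Stud. Pure Math. 72 (2017), 349–365.

[G84] É. Ghys, *Flots d'Anosov sur les 3-variétés fibrées en cercles*, Ergodic Theory Dynam. Systems 4 (1984), 67–80.

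[G87] É. Ghys, *Flots d'Anosov dont les feuilletages stables sont différentiables*, Ann. Sci. École Norm. Sup. 20 (1987), 251–270.

[G92] É. Ghys, *Déformations de flots d'Anosov et de groupes fuchsiens*, Ann. Inst. Fourier 42 (1992), 209–247.

[G93] É. Ghys, *Rigidité différentiable des groupes fuchsiens*, Publ. Math. IHÉS 78 (1993), 163–185.

[HK] S. Hurder and A. Katok, *Differentiability, rigidity and Godbillon–Vey classes for Anosov flows*, Publ. Math. IHÉS 72 (1990), 5–61.

[K] A. Katok, *Entropy and closed geodesics*, Ergodic Theory Dynam. Systems 2 (1982), 339–365.

[LMM] R. de la Llave, J. M. Marco and R. Moriyón, *Canonical perturbation theory of Anosov systems and regularity results for the Livšic cohomology equation*, Ann. of Math. 123 (1986), 537–611.

[LS] A. N. Livšic and Ya. G. Sinai, *On invariant measures compatible with the smooth structure for transitive U-systems*, Dokl. Akad. Nauk SSSR 207 (1972), 1039–1041.

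[Mi] Y. Mitsumatsu, *A relation between the topological invariance of the Godbillon–Vey invariant and the differentiability of Anosov foliations*, Adv. Stud. Pure Math. 5 (1985), 159–167.

[MP] T. Mettler and G. P. Paternain, *Holomorphic differentials, thermostats and Anosov flows*, Math. Ann. 373 (2019), 553–580; arXiv:1706.03554.

[P06] G. P. Paternain, *Magnetic rigidity of horocycle flows*, Pacific J. Math. 225 (2006), 301–323.

[P07] G. P. Paternain, *Regularity of weak foliations for thermostats*, Nonlinearity 20 (2007), 87–104; arXiv:math/0608033.

[R] D. Ruelle, *Positivity of entropy production in nonequilibrium statistical mechanics*, J. Statist. Phys. 85 (1996), 1–23.
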